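# Failure of Asymptotic Expansions of Oscillatory Integrals in Positive Characteristic

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $K$ be a non-archimedean local field with ring of integers $O$, uniformizer $t$, and residue field $\mathbf F_q$ of characteristic $p$. Let $\psi$ be an additive character of $K$ which is trivial on $tO$ but not on $O$. To a polynomial $f\in O[x_1,\dots,x_n]$ one attaches the oscillatory integrals

$$I_k(f)=\int_{O^n}\psi\big(t^{-k}f(x)\big)\,dx,\qquad k\ge 1. \tag{1.1}$$

Here $O$ has measure 1, so that $I_k(f)$ is the normalized complete exponential sum of $f$ modulo $t^{k+1}$. Suppose $f$ vanishes at all of its critical points in $O^n$. When $K$ has characteristic zero, Igusa [I] deduced from Hironaka's resolution of singularities that for large $k$ there is a finite expansion

$$I_k(f)=\sum_j c_j\,\omega_j^k\,k^{l_j}q^{-\alpha_jk}. \tag{1.2}$$

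The $\alpha_j$ are rational numbers, the $\omega_j$ are roots of unity, and the $l_j$ are integers between $0$ and $n-1$; see [De] for a survey. In particular $\sum_k I_k(f)T^k$ is a rational function of $T$. Formula (1.2) is the counterpart of the expansion of a real oscillatory integral in powers and logarithms, which Greenblatt [Gr] derived from an elementary resolution of singularities.

For a fixed polynomial with integer coefficients, this theory carries over to $K=\mathbf F_q((t))$ once $p$ is large enough [CL]. There are also results in every characteristic under nondegeneracy hypotheses, for instance [Z] and [AL]. In general, resolution of singularities is not available in characteristic $p$. Cluckers [C, Theorem 1.4 and Section 3.2] describes rationality statements such as the one for $\sum_k I_k(f)T^k$ as wide open in small positive characteristic.

We show that the rationality statement and the expansion (1.2) are false over every local field of positive characteristic, and that resolution of singularities would not repair them. Even when $0$ is the only critical value of $f$, the set of $k$ with $I_k(f)=0$ can be aperiodic, the integrals can have infinitely many exact rates of decay, and their arguments can follow an arbitrarily prescribed sequence.

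From now on $K=\mathbf F_q((t))$, where $q$ is any power of any prime $p$. We write $[x]_i$ for the coefficient of $t^i$ in $x\in K$, and we take

$$\psi(x)=\chi([x]_0),\qquad \chi(c)=\exp\big(2\pi i\,\mathrm{Tr}_{\mathbf F_q/\mathbf F_p}(c)/p\big).$$

The exponent of $p$ in the integer $k$ is denoted by $v(k)$. We begin with an exact formula in one variable, which is proved in section 3.

**Theorem 1.1:** Let $f(x)=x^p+x^{p+1}$ and $G=\sum_{c\in\mathbf F_q}\chi(c^{p+1})$. For every $k\ge1$,

$$I_k(f)=\begin{cases}0&\text{if } v(k)\text{ is odd},\\ q^{-\lfloor k/(p+1)\rfloor-1}&\text{if } v(k)\text{ is even and } (p+1)\nmid k,\\ G\,q^{-\lfloor k/(p+1)\rfloor-1}&\text{if } v(k)\text{ is even and } (p+1)\mid k.\end{cases} \tag{1.3}$$

This phase has degree prime to $p$, and its only critical point is the origin. It is also already resolved, being the monomial $x^p$ times $1+x$. In characteristic zero one absorbs such a unit into a coordinate by extracting a root, as in the proof of Theorem 3.1 of [Gr]. Here $1+x$ has no $p$th root. The next theorem shows that no other argument can replace this step.

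**Theorem 1.2:** For $f(x)=x^p+x^{p+1}$, the series $\sum_{k\ge1}I_k(f)T^k$ has the circle $|T|=q^{1/(p+1)}$ as a natural boundary. In particular it is neither rational nor algebraic, and $I_k(f)$ has no expansion of the form (1.2). If $\psi$ and $t$ in (1.1) are replaced by any other nontrivial character and any other uniformizer of $K$, the same conclusions hold for $cf$ with a suitable $c\in K^\times$.

**Proof:** By (1.3), the numbers $a_k=q^{k/(p+1)}I_k(f)$ take finitely many values. A theorem of Szegő [Sz] states that a power series with finitely many distinct coefficients has the unit circle as a natural boundary unless its coefficients are eventually periodic. So it suffices to rule out eventual periodicity.

Suppose $a_{k+L}=a_k$ for all $k\ge k_0$, and write $L=p^sL'$ with $p\nmid L'$. Choose an even $r\ge s$ with $p^r\ge k_0$, and a positive integer $m$ prime to $p$ with $pm\equiv1 \pmod{L'}$. Then $p^{r+1}m\equiv p^r\pmod L$. But (1.3) gives $a_{p^{r+1}m}=0$ and $a_{p^r}\neq0$, a contradiction.

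For the last assertion, a new uniformizer $\pi$ identifies $K$ with $\mathbf F_q((\pi))$. Every nontrivial character is then $x\mapsto\psi_\pi(bx)$ for some $b\in K^\times$, where $\psi_\pi$ is defined from $\pi$ as $\psi$ was from $t$. Taking $c=b^{-1}$ reproduces the integrals (1.3). This proves Theorem 1.2.

Theorem 1.1 leaves open the possibility that (1.2) survives with its finitely many exponents, once the periodic coefficients are allowed to depend on the base $p$ digits of $k$. The next result excludes this.

**Theorem 1.3:** Let

$$F(x,y,z,u,w)=(1+x)y^p-x^py+uz(x-w^p)^2.$$

The only critical value of $F$ over an algebraic closure of $K$ is $0$. There is a constant $C>0$, depending only on $q$, such that whenever $v=v(k)$ is even and positive,

$$C^{-1}q^{-\beta_vk}\le I_k(F)\le Cq^{-\beta_vk},\qquad \beta_v=1+\frac{1+(2p-1)p^{-v}}{p(p+1)}. \tag{1.4}$$

Thus a single polynomial with integer coefficients has infinitely many distinct decay exponents. The exponent $\beta_v$ is attained along the whole arithmetic progression $k\equiv p^v \pmod{p^{v+1}}$.

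If coefficients in $O$ are allowed, then the arguments of the integrals need not obey any rule, even at an isolated critical point in two variables.

**Theorem 1.4:** Fix a prime $a>q$ and an integer $e$ with $p^{e-1}>a$. For $\alpha\in O$ let

$$f_\alpha(x,y)=y^p+xy^{p^e}-x^ay+\alpha x^{a+1}.$$

The origin is the only critical point of $f_\alpha$ over an algebraic closure of $K$. Let $(\zeta_m)$ be any sequence of complex $p$th roots of unity, indexed by the positive integers $m$ prime to $p$. Then there is an $\alpha\in O$ such that for every such $m$,

$$I_{pam}(f_\alpha)\ne0\qquad\text{and}\qquad \frac{I_{pam}(f_\alpha)}{|I_{pam}(f_\alpha)|}=\zeta_m. \tag{1.5}$$

These theorems do not settle the companion problem for sublevel sets, namely whether Igusa's zeta function $\int_{O^n}|f|^s\,dx$ is always rational in $q^{-s}$ in characteristic $p$. They show that the two problems are different. For the polynomial of Theorem 1.1 the zeta function is plainly rational. The degrees of our examples exceed $p$, so there is no conflict with [CL].

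The proofs use two standard facts. One is that $y\mapsto\psi(Ay^p)$ is an additive character. This is familiar from Weyl sums over function fields; see [LLW]. The other is the classical evaluation of (1.1) for a nonsingular form. Dependence on base $p$ digits is also known in other problems in characteristic $p$, notably Derksen's theorem on zeros of linear recurrences [Dk] and Pheidas's work on Artin–Schreier equations involving powers of $t$ [P].

Section 2 uses the two standard facts to solve a system of additive equations for the coefficients of a power series. The solution is read off from an orbit of the map $i\mapsto k-pi$, and the length of this orbit is determined by $v(k)$. Theorems 1.1, 1.3 and 1.4 are then proved in section 3.

## 2. A system of additive equations

The coefficients of a point of $O$, chosen according to Haar measure, are independent and uniformly distributed in $\mathbf F_q$. Also $\psi(t^{-k}x)=\chi([x]_k)$ and $\chi(c^p)=\chi(c)$. We write $|X|$ for the measure of a set $X$, and $\mathrm{ord}$ for the $t$-adic valuation.

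**Lemma 2.1:** Let $A_0,\dots,A_e\in O$. The integral

$$\int_O\psi\Big(t^{-k}\sum_{s=0}^eA_sy^{p^s}\Big)\,dy$$

equals $1$ if

$$\sum_{s=0}^e\big([A_s]_{k-p^sj}\big)^{p^{e-s}}=0\qquad\text{for all } j\ge0, \tag{2.1}$$

and equals $0$ otherwise.

**Proof:** Write $y=\sum_j y_jt^j$. The integrand is the product over $j$ and $s$ of $\chi\big([A_s]_{k-p^sj}\,y_j^{p^s}\big)$. Raising the argument of this factor to the power $p^{e-s}$ does not change its value. So the integrand is $\prod_j\chi(L_jy_j^{p^e})$, where $L_j$ is the left side of (2.1). The $y_j^{p^e}$ are independent and uniformly distributed, and the lemma follows.

**Lemma 2.2:** Let $H\in\mathbf F_q[x_1,\dots,x_n]$ be homogeneous of degree $d\ge1$, with $\nabla H(c)\ne0$ for every nonzero $c\in\mathbf F_q^n$. Then

$$I_k(H)=q^{-n(\lfloor k/d\rfloor+1)}\times\begin{cases}1&\text{if } d\nmid k,\\ \sum_{c\in\mathbf F_q^n}\chi(H(c))&\text{if } d\mid k.\end{cases} \tag{2.2}$$

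**Proof:** Divide $O^n\setminus\{0\}$ into the shells $x=t^rz$, where $z=\sum_jz_jt^j$ with $z_j\in\mathbf F_q^n$ and $z_0\ne0$. On such a shell the integrand is $\chi([H(z)]_l)$, where $l=k-dr$.

If $l\ge1$, then $[H(z)]_l$ is the sum of $\nabla H(z_0)\cdot z_l$ and a function of $z_0,\dots,z_{l-1}$. Averaging over $z_l$ gives zero. On the shells with $l<0$ the integrand is $1$, and their total measure is $q^{-n(\lfloor k/d\rfloor+1)}$. A shell with $l=0$ exists only when $d\mid k$, and it contributes $q^{-n(k/d+1)}\sum_{c\ne0}\chi(H(c))$. Adding these contributions gives (2.2).

**Comment:** The example of Theorem 1.2 has the least possible degree among polynomials in $\mathbf F_q[x]$. Indeed, let $f=bx^p+g$ with $\deg g<p$. If $g$ is constant, then $I_k(f)$ is periodic by Lemma 2.1. Otherwise, for each $c\in\mathbf F_q$ the polynomial $f(c+z)-f(c)$ vanishes at $z=0$ to some order $d<p$. Extracting a $d$th root of a unit gives a measure preserving change of variable on $tO$ which turns this polynomial into a constant times $z^d$. Lemma 2.2 then shows that $\sum_k I_k(f)T^k$ is rational.

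**Definition:** Fix $k\ge1$ and put

$$v=v(k),\qquad \theta=\frac{k}{p+1},\qquad \sigma(i)=k-pi.$$

Thus $\sigma$ is a bijection of $\mathbf Q$ satisfying $\sigma(i)-\theta=-p(i-\theta)$. The *orbit of $k$* is the sequence

$$i_r=\theta\big(1-(-p)^{-r}\big),\qquad r\ge-1. \tag{2.3}$$

It begins with $i_{-1}=k$, $i_0=0$, $i_1=k/p$.

**Lemma 2.3:** The numbers $i_r$ are distinct and have the following properties.

(1) For $r\ge0$ we have $\sigma(i_r)=i_{r-1}$ and $0\le i_r\le k/p$. If $r$ is even, then $i_r<\theta$.

(2) The number $i_r$ is an integer if and only if $r\le v$.

(3) For $1\le r\le v$ we have $v(i_r)=v-r$.

**Proof:** Distinctness and (1) are read off from (2.3). For $r\ge1$ write

$$i_r=\frac{k}{p^r}\cdot\frac{p^r-(-1)^r}{p+1}.$$

The second factor is an integer prime to $p$. This gives (2) and (3).

Now consider the phase $(1+x)y^p-x^py$. By Lemma 2.1, integration in $y$ produces the indicator function of the set

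$$X=\Big\{x\in O:\ [1+x]_{\sigma(j)}=\big([x^p]_{k-j}\big)^p\ \text{ for all } j\ge0\Big\}. \tag{2.4}$$

Every element of $X$ begins with a sparse polynomial determined by the orbit, as we now show.

**Theorem 2.4:** Suppose $v$ is even, and let $\xi=\sum_{r=1}^{v/2}t^{i_{2r}}$. Then

$$\mathrm{ord}(x-\xi)\ge\theta\qquad\text{for every }x\in X, \tag{2.5}$$

and

$$q^{-2\theta-2}\le|X|\le q^{-2\theta}. \tag{2.6}$$

**Proof:** We first check that $\xi\in X$. Since $1+\xi=\sum_{r=0}^{v/2}t^{i_{2r}}$, the coefficient $[1+\xi]_{\sigma(j)}$ is $1$ when $j=i_{2r+1}$ for some $0\le r\le v/2$, and is $0$ otherwise. The number $i_{v+1}$ is not an integer. So this coefficient is $1$ exactly for

$$j\in\{i_1,i_3,\dots,i_{v-1}\}.$$

On the other hand, $[\xi^p]_{k-j}$ is $1$ when $j=k-pi_{2r}=i_{2r-1}$ for some $1\le r\le v/2$, and is $0$ otherwise. These are the same values of $j$, so $\xi\in X$.

The equations in (2.4) are affine over $\mathbf F_p$. Hence $X=\xi+X_0$, where

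$$X_0=\Big\{\eta\in O:\ [\eta]_{\sigma(j)}=\big([\eta^p]_{k-j}\big)^p\ \text{ for all } j\ge0\Big\}.$$

Suppose some $\eta\in X_0$ has order $i<\theta$. Then $\sigma(i)>0$, and the equation with $j=\sigma(i)$ reads

$$[\eta]_{\sigma(\sigma(i))}=([\eta]_i)^{p^2}\ne0.$$

This is impossible, since $\sigma(\sigma(i))=\theta-p^2(\theta-i)<i$. So (2.5) holds.

Finally, Lemma 2.1 gives $|X|=|X_0|=I_k(H)$ for $H=xy^p-x^py$. The gradient of $H$ is $(y^p,-x^p)$, so Lemma 2.2 applies with $d=p+1$. The finite sum in (2.2) is

$$\sum_{x,y\in\mathbf F_q}\chi\big((x-x^{p^2})y^p\big)=q\cdot\#\{x\in\mathbf F_q:x^{p^2}=x\},$$

which lies between $q$ and $q^2$. It occurs only when $\theta$ is an integer. In either case of (2.2) we obtain (2.6).

## 3. Proofs of Theorems 1.1, 1.3 and 1.4

**Proof of Theorem 1.1:** For $c\in\mathbf F_p$ put $g_c(x)=x^{p+1}+cx^p$, so that $f=g_1$. Lemma 2.2 evaluates $I_k(g_0)$. It therefore suffices to show that $I_k(g_1)=I_k(g_0)$ when $v=v(k)$ is even, and that $I_k(g_1)=0$ when $v$ is odd.

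If $v=0$, then $[x^p]_k=0$ for every $x$, and the two integrals agree. Assume $v\ge1$. Writing $x=\sum_i x_it^i$, we have

$$[g_c(x)]_k=c\,x_{k/p}^p+\sum_{0\le i\le k/p}x_i^p\,x_{\sigma(i)}. \tag{3.1}$$

Let $P=\{i_{-1},i_0,\dots,i_v\}$. We claim that the term $x_i^px_{\sigma(i)}$ contains a variable with index in $P$ only if $i\in\{i_0,\dots,i_v\}$. If $i\in P$, this holds because $i\le k/p<i_{-1}$. If instead $\sigma(i)=i_r$ with $-1\le r\le v$, then $i=i_{r+1}$. As $i$ is an integer, Lemma 2.3 gives $r+1\le v$. This proves the claim. Conversely, for $i\in\{i_0,\dots,i_v\}$ both $i$ and $\sigma(i)$ lie in $P$.

Thus in (3.1) the variables $z_r=x_{i_r}$, $-1\le r\le v$, do not interact with the others. The first term of (3.1) is $cz_1^p$. Hence

$$I_k(g_c)=R\cdot\mathbf E\,\chi\Big(cz_1^p+\sum_{r=0}^vz_r^pz_{r-1}\Big), \tag{3.2}$$

where $\mathbf E$ denotes the average over all $z_r\in\mathbf F_q$, and $R$ does not depend on $c$.

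The variable $z_{-1}$ occurs only in $z_0^pz_{-1}$. Averaging over it forces $z_0=0$. Therefore

$$I_k(g_c)=q^{-1}R\,U_v(c),\qquad U_v(c)=\mathbf E\,\chi\Big(cz_1^p+\sum_{r=2}^vz_r^pz_{r-1}\Big). \tag{3.3}$$

Set $U_0(c)=1$, and note that $U_1(c)=0$ for $c\ne0$.

Suppose $v\ge2$. Since $c\in\mathbf F_p$, we have $\chi(cz_1^p)=\chi(cz_1)$. So $z_1$ enters $U_v(c)$ only through the factor $\chi((c+z_2^p)z_1)$, and averaging over $z_1$ forces $z_2=-c$. If $v\ge3$, the remaining phase is $-cz_3^p+\sum_{r=4}^vz_r^pz_{r-1}$. If $v=2$, no phase remains. In both cases

$$U_v(c)=q^{-1}U_{v-2}(-c). \tag{3.4}$$

It follows that $U_v(c)=q^{-v/2}$ for every $c$ when $v$ is even, and that $U_v(1)=0$ when $v$ is odd. Substituting in (3.3) proves Theorem 1.1.

**Proof of Theorem 1.3:** We have

$$\partial_yF=-x^p,\qquad \partial_uF=z(x-w^p)^2,\qquad \partial_xF=y^p+2uz(x-w^p).$$

At a critical point, the first two expressions give $x=0$ and $z(x-w^p)=0$. The third then gives $y=0$, and so $F=0$.

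Now let $v=v(k)$ be even and positive. If $g\in O$ has order at most $k+1$, then Lemma 2.1 with $e=0$ gives

$$\int_{O^2}\psi(t^{-k}uzg)\,du\,dz=\big|\{z\in O:\mathrm{ord}(zg)\ge k+1\}\big|=q^{\,\mathrm{ord}\,g-k-1}. \tag{3.5}$$

We will apply this with $g=(x-w^p)^2$. Integration in $y$ confines $x$ to the set $X$ of (2.4), so fix $x\in X$. Put

$$b=i_v=\theta(1-p^{-v}).$$

By Lemma 2.3, $b$ is prime to $p$, while $i_2,i_4,\dots,i_{v-2}$ are divisible by $p$. Theorem 2.4 therefore shows that

$$x=w_0^p+t^b+\eta,\qquad w_0=\sum_{r=1}^{v/2-1}t^{i_{2r}/p},\qquad \mathrm{ord}\,\eta\ge\theta>b.$$

The order of $(w-w_0)^p$ cannot equal $b$, because $p\nmid b$. Hence

$$\mathrm{ord}(x-w^p)=\min\big(b,\ p\,\mathrm{ord}(w-w_0)\big). \tag{3.6}$$

In particular $(x-w^p)^2$ has order at most $2b<k$, so (3.5) applies. After translating $w$ by $w_0$ we obtain

$$I_k(F)=|X|\,q^{-k-1}W,\qquad W=\int_Oq^{2\min(b,\ p\,\mathrm{ord}\,w)}\,dw. \tag{3.7}$$

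With $B=\lceil b/p\rceil$, the last integral is

$$W=(1-q^{-1})\sum_{j=0}^{B-1}q^{(2p-1)j}+q^{2b-B}.$$

Since $B-1<b/p\le B$, we get

$$q^{(2-1/p)b-1}\le W\le3\,q^{(2-1/p)b}. \tag{3.8}$$

By (2.6), (3.7) and (3.8), $I_k(F)$ lies between two positive multiples of $q^{-E}$, with constants depending only on $q$, where

$$E=2\theta+k-\Big(2-\frac1p\Big)\theta(1-p^{-v})=k+\frac{\theta}{p}\big(1+(2p-1)p^{-v}\big)=\beta_vk.$$

This is (1.4), and Theorem 1.3 is proved.

**Proof of Theorem 1.4:** We have $\partial_yf_\alpha=-x^a$, and $\partial_xf_\alpha=y^{p^e}$ when $x=0$. So the origin is the only critical point.

Let $k=pam$ with $p\nmid m$, and put $d=(p-1)m$. Then $ad=k-k/p$ and $p\nmid d$. Apply Lemma 2.1 with $A_0=-x^a$, $A_1=1$, $A_e=x$, and all other $A_s$ equal to zero. (Note that $e\ge2$.) This gives

$$I_k(f_\alpha)=\int_Y\chi\big([\alpha x^{a+1}]_k\big)\,dx, \tag{3.9}$$

where

$$Y=\Big\{x\in O:\ \big([x^a]_{k-j}\big)^{p^e}=[1]_{k-pj}+[x]_{k-p^ej}\ \text{ for all } j\ge0\Big\}. \tag{3.10}$$

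The set $Y$ does not depend on $\alpha$.

First we show that $|Y|>0$. Take $x=t^d$. Both $[x^a]_{k-j}$ and $[1]_{k-pj}$ equal $1$ for $j=k/p$ and $0$ for all other $j$. Also $[x]_{k-p^ej}=0$ for every $j$, because $p$ divides $k-p^ej$ but not $d$. So $t^d\in Y$. Membership in $Y$ depends only on $x$ modulo $t^{k+1}$, and hence $|Y|>0$.

Next we show that the integrand of (3.9) is constant on $Y$. Let $x\in Y$. For $j>k/p^e$ the last term in (3.10) vanishes, so

$$[x^a]_i=[t^{ad}]_i\qquad\text{for all } i<k-k/p^e.$$

Put $\rho=k/p-k/p^e>0$. Then $x^a=t^{ad}(1+\eta)$ with $\mathrm{ord}\,\eta\ge\rho$. Accordingly $x=ct^d(1+\eta')$, where $c\in\mathbf F_q$ satisfies $c^a=1$ and $\eta'\in tO$ satisfies $(1+\eta')^a=1+\eta$. The prime $a$ divides neither $q-1$ nor $p$. Therefore $c=1$ and $\mathrm{ord}\,\eta'=\mathrm{ord}\,\eta$. It follows that

$$x^{a+1}=t^{(a+1)d}(1+\eta''),\qquad \mathrm{ord}\,\eta''\ge\rho. \tag{3.11}$$

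Since $p^{e-1}>a$, we have

$$\rho=am-\frac{am}{p^{e-1}}>(a-1)m\ge(a-p+1)m=k-(a+1)d.$$

So $\eta''$ does not affect the coefficient of $t^k$ in $\alpha x^{a+1}$. That coefficient is $[\alpha]_{(a-p+1)m}$, and (3.9) becomes

$$I_{pam}(f_\alpha)=|Y|\,\chi\big([\alpha]_{(a-p+1)m}\big). \tag{3.12}$$

The indices $(a-p+1)m$ are distinct positive integers, and $\chi$ takes every $p$th root of unity as a value. We may therefore choose the coefficients of $\alpha$ so that $\chi([\alpha]_{(a-p+1)m})=\zeta_m$ for every $m$ prime to $p$. This gives (1.5) and proves Theorem 1.4.

**References:**

[AL] A. A. Albarracín-Mantilla, E. León-Cardenal, *Igusa's local zeta functions and exponential sums for arithmetically non degenerate polynomials*, arXiv:1604.02497.

[C] R. Cluckers, *From cell decomposition to motivic integration, Hensel minimality, and point counting*, arXiv:2610.09852.

[CL] R. Cluckers, F. Loeser, *Constructible exponential functions, motivic Fourier transform and transfer principle*, Ann. of Math. (2) **171** (2010), 1011–1065.

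[De] J. Denef, *Report on Igusa's local zeta function*, Séminaire Bourbaki, Exp. 741, Astérisque **201–203** (1991), 359–386.

[Dk] H. Derksen, *A Skolem–Mahler–Lech theorem in positive characteristic and finite automata*, Invent. Math. **168** (2007), 175–224.

[Gr] M. Greenblatt, *Resolution of singularities, asymptotic expansions of oscillatory integrals, and related phenomena*, arXiv preprint, 2007; revised 2008.

[I] J.-I. Igusa, *Lectures on forms of higher degree*, Tata Institute of Fundamental Research, Bombay, 1978.

[LLW] T. H. Lê, Y.-R. Liu, T. D. Wooley, *Equidistribution of polynomial sequences in function fields, with applications*, Adv. Math. (2025).

[P] T. Pheidas, *An undecidability result for power series rings of positive characteristic*, Proc. Amer. Math. Soc. **99** (1987), 364–366.

[Sz] G. Szegő, *Über Potenzreihen mit endlich vielen verschiedenen Koeffizienten*, Sitzungsber. Preuss. Akad. Wiss., Phys.-Math. Kl. (1922), 88–91.

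[Z] W. A. Zúñiga-Galindo, *Local zeta functions and Newton polyhedra*, Nagoya Math. J. **172** (2003), 31–58.
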